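\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Wave equation with white noise damping]{The critical exponent for the semilinear wave equation with white noise damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study small solutions of the It\^o equation
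\[
\partial_t^2u-\Delta u+\mu\,\partial_tu=|u|^p+\sigma\,\partial_tu\,\dot W(t),\qquad x\in\R^n,
\]
where $1\le n\le4$, $\mu\ge0$, and $W$ is a real Brownian motion. For $\mu=\sigma=0$, the critical power is the Strauss exponent, which is infinite when $n=1$. We prove that for every $\sigma\neq0$, however small, and even when $\mu=0$, the critical power is the Fujita exponent $p_F=1+2/n$. If $p>p_F$, data of size $\eps$ give global solutions with probability $1-O(\eps^{(p-1)/(2p)})$. In particular, arbitrarily weak noise suppresses John's blow-up for $\Box u=u^2$ in $\R^3$ with high probability. If $p\le p_F$, solutions with positive mass blow up almost surely, and their lifespan is at most $\exp(C\eps^{-(p-1)})$ when $p=p_F$. The proof rests on a sharp fractional moment estimate for the Fourier modes.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

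This paper is concerned with the Cauchy problem
\begin{equation}\label{SDW}\tag{SDW}
\begin{cases}
\partial_t^2u-\Delta u+\mu\,\partial_tu=|u|^p+\sigma\,\partial_tu\,\dot W(t), & (t,x)\in[0,T)\times\R^n,\\
u(0,x)=\eps u_0(x),\quad u_t(0,x)=\eps u_1(x), & x\in\R^n.
\end{cases}
\end{equation}
Here $p>1$, $\mu\ge0$, $\sigma\ne0$, $\eps>0$, and $u_0,u_1\in C_0^\infty(\R^n)$ are real and deterministic. The process $W$ is a standard real Brownian motion, and the product is taken in the It\^o sense. Thus \eqref{SDW} is the equation
\begin{equation}\label{DW}
\partial_t^2u-\Delta u+b(t)\partial_tu=|u|^p
\end{equation}
with the time-dependent coefficient $b=\mu-\sigma\dot W$.

The basic question about \eqref{DW} is how $b$ changes the critical exponent, which separates small data blow-up from small data global existence. For $b=0$, the critical exponent is the Strauss exponent $p_S(n)$, the positive root of $(n-1)p^2-(n+1)p-2=0$, with $p_S(1)=\infty$. This goes back to John \cite{Joh79} for $n=3$; see the survey \cite{WaYu} for other dimensions. For $b=1$, solutions diffuse, and the critical exponent drops to the Fujita exponent $p_F=1+2/n$ (Li and Zhou \cite{LiZh95}, Todorova and Yordanov \cite{ToYo01}, Zhang \cite{Zha01}). The same is true for the so-called effective dampings, such as $b(t)=(t+1)^{-\beta}$ with $|\beta|<1$ (Lin, Nishihara, and Zhai \cite{LNZ12}, D'Abbicco, Lucente, and Reissig \cite{DLR13}).

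In these works on the Fujita exponent, $b$ is positive and varies slowly, and the linear equation dissipates energy. We show that the passage from $p_S$ to $p_F$ does not need these properties. It is already produced by an arbitrarily weak martingale fluctuation of $b$ around zero, although such a fluctuation increases the mean energy.

\subsection{Known results}

We first fix the notion of solution. Set
\[
B(t):=\Big(\mu+\frac{\sigma^2}{2}\Big)t-\sigma W(t).
\]
By It\^o's formula, the equation in \eqref{SDW} is $(e^Bu_t)_t=e^B(\Delta u+|u|^p)$, which makes sense for each sample path.

\begin{definition}[Solution and its lifespan]
A real function $u\in C([0,T);L^2\cap L^\infty)\cap C^1([0,T);H^{-2})$ is a solution to \eqref{SDW} on $[0,T)$ if $u(0)=\eps u_0$ and
\[
e^{B(t)}u_t(t)=\eps u_1+\int_0^te^{B(\tau)}\big(\Delta u+|u|^p\big)(\tau)\,d\tau,\qquad 0\le t<T.
\]
The lifespan $T(\eps)$ is the supremum of such $T$. It is a random variable.
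\end{definition}

Table \ref{tab} lists the relevant deterministic results. The sharp upper bounds at $p=p_F$ are due to Li and Zhou \cite{LiZh95} and Lai and Zhou \cite{LaZh19} for $\beta=0$, and to Ikeda and Inui \cite{IkIn} for $\beta\ne0$. Lower bounds are in \cite{FIW}. Ikeda, Sobajima, and Wakasugi \cite{ISW} extended the sharp estimates to a general class of effective coefficients. For blow-up of Strauss type with non-effective coefficients, see \cite{NaPa} and its references.

\begin{table}[htb]
{\renewcommand\arraystretch{1.5}
\begin{tabular}{|c|c|c|}\hline
$b(t)$ & critical exponent & lifespan at $p=p_F$\\ \hline
$0$ & $p_S(n)$ & subcritical\\ \hline
$(t+1)^{-\beta}$, $|\beta|<1$ & $p_F$ & $\log T(\eps)\approx\eps^{-(p-1)}$\\ \hline
$t+1$ & $p_F$ & $\log\log T(\eps)\approx\eps^{-(p-1)}$\\ \hline
$\mu-\sigma\dot W$, $n\le4$ (this paper) & $p_F$ & $\log T(\eps)\lesssim\eps^{-(p-1)}$\\ \hline
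\end{tabular}}
\caption{Critical exponents and lifespans}\label{tab}
\end{table}

Linear multiplicative noise is known to prevent blow-up with high probability for the incompressible Euler equations (Glatt-Holtz and Vicol \cite{GHV14}) and for nonlinear Schr\"odinger equations (Barbu, R\"ockner, and Zhang \cite{BRZ17}). In those problems the noise multiplies the whole unknown, and a rescaling places an exponentially decaying factor in front of the nonlinearity. In \eqref{SDW} the noise acts on only one component of $(u,u_t)$. No such rescaling exists, and a critical exponent survives.

A single Fourier mode of the linear equation is an oscillator with random damping. Leprovost, Auma\^itre, and Mallick \cite{LAM} computed its almost sure Lyapunov exponent, which is negative exactly when $\mu>-\sigma^2/4$. This gives no simultaneous control of all frequencies. For other effects of noise on nonlinear waves, see \cite{Cho02,LiLu}. To our knowledge, the critical exponent of \eqref{SDW} has not been determined before for any $\sigma\neq0$.

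\subsection{Main results}

Throughout the paper, $1\le n\le4$, $\mu\ge0$, and $\sigma\ne0$.

\begin{theorem}\label{thm1}
Let $\delta>0$. The following statements hold with a constant $C$ independent of $\eps$ and $T$.
\begin{enumerate}
\item[(i)] Let $p>p_F$. With probability at least $1-C\eps^{\frac{p-1}{2p}}$, we have $T(\eps)=\infty$ and
\[
\|u(t)\|_{L^2}\le C\eps^{1/p}(t+1)^{-\frac n4+\delta}\quad\text{for all }t\ge0.
\]
\item[(ii)] Let $n\le3$ and $1<p\le p_F$. For every $T\ge1$,
\[
\PP\big(T(\eps)<T\big)\le C\Big(\eps^{p-1}T^{1-\frac n2(p-1)+\delta}\Big)^{\frac1{2p}}.
\]
\end{enumerate}
\end{theorem}

For the opposite direction, we define
\[
b^*:=\int_0^\infty e^{-B(t)}dt,\qquad \fm:=\int_{\R^n}(u_0+b^*u_1)\,dx.
\]
The condition $\fm>0$ is the random version of the sign condition in \cite{IkIn}. It holds almost surely if $\int u_0$ and $\int u_1$ are nonnegative and not both zero.

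\begin{theorem}\label{thm2}
Let $1<p\le p_F$. Almost surely on the event $\{\fm>0\}$, we have $T(\eps)<\infty$ for every $\eps>0$, and
\begin{align*}
\limsup_{\eps\to0}\ \eps^{p-1}\log T(\eps)&\le C\fm^{-(p-1)} &&\text{if }p=p_F,\\
\limsup_{\eps\to0}\ \frac{\log T(\eps)}{\log(1/\eps)}&\le\Big(\frac1{p-1}-\frac n2\Big)^{-1} &&\text{if }p<p_F,
\end{align*}
where $C$ depends only on $n$, $\mu$, and $\sigma$.
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item For $\mu=0$ and $n=1,2,3,4$, the noise lowers the critical exponent from $\infty$, $(3+\sqrt{17})/2$, $1+\sqrt2$, $2$ to $3$, $2$, $5/3$, $3/2$, respectively.
\item For $n\le3$ and $p<p_F$, the two theorems show that $\log T(\eps)/\log(1/\eps)$ converges to $(\frac1{p-1}-\frac n2)^{-1}$ in probability on $\{\fm>0\}$. This is the lifespan exponent of the heat equation.
\item The stabilization comes from the It\^o correction $\sigma^2t/2$ in $B$, and first and second moments do not see it. For the linear equation with $\mu=0$, the mean $\E u$ is a free wave and $\frac{d}{dt}\E\|(u_t,\nabla u)\|_{L^2}^2=\sigma^2\E\|u_t\|_{L^2}^2$.
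\item The probability in Theorem \ref{thm1} (i) cannot be replaced by $1$. Let $\int u_0\ge0$ and $\int u_1>0$. Then $U=\int u\,dx$ satisfies $(e^BU')'\ge ce^BU^p$ for $t\le2$. On the event that $|B+L|\le1$ on $[1,2]$, we have $U'(1)\gtrsim\eps e^L$, which forces blow-up before time $2$ if $L$ is large. This event has positive probability.
\item We do not treat $n\ge5$, and we do not prove a matching lower bound for the lifespan at $p=p_F$. For $n\le3$, Theorem \ref{thm1} (ii) shows only that this lifespan exceeds every power of $1/\eps$ with probability tending to one.
\end{enumerate}
\end{remark}

\subsection{The idea of the proof}

Since the mean energy may grow, we use moments of small order $q$, in the spirit of the fractional moment method for random operators \cite{AiMo93}. We prove that the $q$-th moment of every nonzero mode decays exponentially if $q<2/3$. For $\mu=0$, the number $2/3$ cannot be increased. At intermediate frequencies there is no small parameter. There we turn the eigenvalue problem for the moment into an ordinary differential equation in the complex plane, and we exclude the eigenvalue $0$ by an energy identity on a vertical line.

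The value $2/3$ matters. Among $N$ time steps or $N$ frequency shells, the moment bound allows amplification by about $N^{1/q}\approx N^{3/2}$. In time, this is offset by the factor $t^{-3/2}$ that $\nabla|u|^p$ gains over $u$ when $p\ge p_F$. In frequency, we measure solutions in $\ell^q$ over shells of width one. Passing from $\ell^2$ to $\ell^q$ costs $1/q-1/2$ derivatives, which is slightly more than the one derivative that the wave operator gains. We recover the difference from the H\"older continuity of $|u|^{p-2}u$.

For blow-up, we use the test function method \cite{Zha01,DALu13} with a random version of the multiplier of \cite{LNZ12}. The summation over scales in the critical case is a discrete form of the argument of Ikeda and Sobajima \cite{IkSo19} (see also \cite{ISW}). The new difficulty is that the multiplier has infinite mean when $\mu=0$.

\medskip
\noindent{\bf Notations.} We write $\jb{a}=(1+|a|^2)^{1/2}$, $\|\cdot\|_r=\|\cdot\|_{L^r(\R^n)}$, $D=-i\nabla$, $f(u)=|u|^p$, $p'=p/(p-1)$, and $\bar p=\min\{p,2\}$. For integers $m,j\ge0$, we set $I_m=[m,m+1]$ and $P_j=\one_{\{j\le|D|<j+1\}}$. The $\sigma$-field generated by $W|_{[0,t]}$ is $\mathcal F_t$. Constants in $\lesssim$ and $\approx$ are deterministic and independent of $\eps$. We often use $(\sum a_i)^q\le\sum a_i^q$ for $q\le1$.

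\section{Proof}

\subsection{Rewriting the equation}

Substituting $u(t,x)=\nu^{2/(p-1)}\tilde u(\nu t,\nu x)$ with $\nu=\sigma^2/2$, we may assume that $\sigma=\sqrt2$. This multiplies $\fm$ by a positive constant. Then
\[
B(t)=\kappa t-\sqrt2W(t),\qquad\kappa:=1+\mu\ge1.
\]
By Dufresne's identity \cite{Duf90},
\begin{equation}\label{duf}
b^*\text{ has the density }\Gamma(\kappa)^{-1}x^{-1-\kappa}e^{-1/x}\one_{\{x>0\}}.
\end{equation}

For $\lambda\in\mathbb C$, let $M(t,\tau;\lambda)$ be the matrix which maps $(y,v)(\tau)$ to $(y,v)(t)$ for the system $y'=v$, $(e^Bv)'=-\lambda e^By$, that is,
\begin{equation}\label{sde}
dy=v\,dt,\qquad dv=-(\lambda y+\mu v)\,dt+\sqrt2\,v\,dW.
\end{equation}
It is entire in $\lambda$ and depends only on the increments of $W$ in $[\tau,t]$. The solution of $(e^Bu_t)_t=e^B(\Delta u+F)$ with data $\eps(u_0,u_1)$ is given by
\begin{equation}\label{duh}
\binom{\hat u}{\hat u_t}(t)=\eps M(t,0;|\xi|^2)\binom{\hat u_0}{\hat u_1}+\int_0^tM(t,\tau;|\xi|^2)\binom{0}{\hat F(\tau)}d\tau.
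\end{equation}
For $k\ge0$, we denote by $|\cdot|_k$ the norm $(\jb k^2|y|^2+|v|^2)^{1/2}$ and also the associated operator norm. We omit the subscript when $k=0$. Fix $r_0$ such that the data vanish for $|x|\ge r_0$. The next three lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lemK}
Let $K_{m,k}$ be the supremum of $|M(t,\tau;\lambda)|_k$ over $m\le\tau\le t\le m+1$ and $|\lambda-k^2|\le4\jb k$. Then $\sup_{m,k}\E K_{m,k}^r<\infty$ for every $r<\infty$. Consequently, for each $\eta>0$, the variable
\[
K:=\sup_{m,j\in\mathbb Z_{\ge0}}\jb m^{-\eta}\jb j^{-\eta}K_{m,j}
\]
has moments of all orders.
\end{lemma}

\begin{lemma}\label{lemC}
For real $w\in H^{\bar p}\cap L^\infty$ and $J>0$,
\[
\|\one_{\{|D|\ge J\}}f(w)\|_2\lesssim J^{-\bar p}\|w\|_\infty^{p-1}\|w\|_{\dot H^{\bar p}}.
\]
\end{lemma}

\begin{lemma}\label{lemL}
Almost surely, the kernel of $M(t,\tau;-\Delta)$ is supported in $|x|\le t-\tau$, and for every $\eps$ there is a unique solution to \eqref{SDW} on $[0,T(\eps))$, with $T(\eps)>0$. It is adapted and supported in $|x|\le t+r_0$, and $f(u)\in L^\infty_{\rm loc}([0,T(\eps));H^r)$ for every $r<\bar p$. If $T(\eps)<\infty$, then $u$ is unbounded.
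\end{lemma}

\subsection{Estimate of each frequency}

\begin{proposition}\label{propM}\
\begin{enumerate}
\item[(i)] Let $0<q<2/3$ and $k_0>0$. There are $c,C>0$ such that
\[
\E\sup_{t\ge0}e^{ct}|M(t,0;k^2)|_k^q\le C\quad\text{for all }k\ge k_0.
\]
\item[(ii)] Let $0<q<1$. There are $\lambda_0,c,C>0$ such that
\[
\E\sup_{t\ge0}e^{c\lambda t}|M(t,0;\lambda)|^q\le C\quad\text{for all }0\le\lambda\le\lambda_0.
\]
\end{enumerate}
\end{proposition}

For $\lambda=k^2$, the generator of \eqref{sde} on $\R^2$ is
\[
\cL_\lambda=v\partial_y-(\lambda y+\mu v)\partial_v+v^2\partial_v^2.
\]
Suppose that a function $V$ satisfies
\begin{equation}\label{lyap}
V\approx|(y,v)|_k^q,\qquad\cL_\lambda V\le-\gamma V.
\end{equation}
Then $e^{\gamma t}V(y(t),v(t))$ is a nonnegative supermartingale, and so
\[
\PP\Big(\sup_{t\ge0}e^{\gamma t}|M(t,0;\lambda)|_k^q>x\Big)\lesssim x^{-1}.
\]
This gives the required bound for every exponent smaller than $q$. Thus, for (ii) it suffices to prove \eqref{lyap} with $\gamma=c\lambda$ for every $q<1$ and small $\lambda>0$; the case $\lambda=0$ follows by Fatou's lemma. For (i), it suffices to prove \eqref{lyap} with $\gamma=c$, uniformly in $k\ge k_0$, whenever
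\begin{equation}\label{qrange}
0<q<\min\Big\{1,\frac{2+4\mu}3\Big\},\qquad\text{and}\quad q>2\mu-1\ \text{ if }\mu<1.
\end{equation}

\subsubsection{High frequencies}

Write $(ky,v)=r(\cos\theta,\sin\theta)$. Then $\cL_{k^2}=-k\partial_\theta+v^2\partial_v^2-\mu v\partial_v$, and
\begin{equation}\label{atheta}
\cL_{k^2}r^q=a(\theta)r^q,\qquad a(\theta)=q\big\{(1-\mu)\sin^2\theta-(2-q)\sin^4\theta\big\}.
\end{equation}
The mean of $a$ is $\bar a=q(3q-2-4\mu)/8$, which is negative by \eqref{qrange}. Let $\psi$ be a $\pi$-periodic primitive of $a-\bar a$, and set $V=r^q(1+\psi(\theta)/k)$. Then $\cL_{k^2}V=(\bar a+O(1/k))r^q$. Hence \eqref{lyap} holds uniformly for large $k$. (For $\mu=0$ and $q>2/3$, the same computation shows that the $q$-th moment grows exponentially for large $k$.)

\subsubsection{Intermediate frequencies}

Let $\mathcal H$ be the space of smooth even functions on $\R^2\setminus\{0\}$ which are homogeneous of degree $q$. For $k>0$, the angle $\theta\in\R/\pi\mathbb Z$ is an irreducible diffusion, with Stratonovich vector fields
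\[
X_0=-(k+\kappa\sin\theta\cos\theta)\partial_\theta,\qquad X_1=\sqrt2\sin\theta\cos\theta\,\partial_\theta.
\]
The fields $X_1$ and $[X_0,X_1]$ have no common zero. Under this H\"ormander condition, there are $\Lambda(k)\in\R$ and a positive $V_k\in\mathcal H$ with $\cL_{k^2}V_k=\Lambda(k)V_k$. This is the eigenfunction theorem for moment Lyapunov exponents \cite{AOP86}.

The operator $h\mapsto V_k^{-1}(\cL_{k^2}-\Lambda(k))(V_kh)$ generates a diffusion on $\R/\pi\mathbb Z$. It has an invariant probability measure, whose density is smooth by H\"ormander's theorem. Therefore there is a smooth $\pi$-periodic $\rho_0\ge0$, $\rho_0\not\equiv0$, such that
\begin{equation}\label{dual}
\int_0^\pi\big[(\cL_{k^2}-\Lambda(k))V\big](\cos\vartheta,\sin\vartheta)\,\rho_0(\vartheta)\,d\vartheta=0\quad\text{for all }V\in\mathcal H.
\end{equation}
In particular, $\Lambda(k)$ lies between the minimum and the maximum of $\cL_{k^2}V/V$ for every positive $V\in\mathcal H$. It follows that $\Lambda$ is continuous, and that it is negative for large $k$.

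\begin{lemma}\label{lemN}
Under \eqref{qrange}, we have $\Lambda(k)<0$ for all $k>0$.
\end{lemma}

\begin{proof}
If $\mu\ge1$, then $a<0$ almost everywhere in \eqref{atheta}, and we apply \eqref{dual} to $r^q$. Let $\mu<1$. By continuity, it is enough to derive a contradiction from $\Lambda(k)=0$.

With $z=v/y$, we have
\[
\cL_{k^2}\big(|y|^qh(z)\big)=|y|^q\big\{z^2h''-(k^2+\mu z+z^2)h'+qzh\big\}.
\]
By \eqref{dual}, the function $\rho(z):=(1+z^2)^{-1-q/2}\rho_0(\arctan z)$ solves
\[
(z^2\rho)''+\big((k^2+\mu z+z^2)\rho\big)'+qz\rho=0.
\]
Hence $\varphi(\zeta):=\int e^{i\zeta z}\rho(z)\,dz$ is a bounded $C^1$ function with $\varphi(0)>0$, and
\begin{equation}\label{ode1}
(1-i\zeta)\varphi''-\Big(\frac q\zeta-i\mu\Big)\varphi'-k^2\varphi=0\quad\text{for }\zeta>0.
\end{equation}
Thus $\varphi$ extends holomorphically to $\operatorname{Re}\zeta>0$. The point $\zeta=0$ is a regular singular point with exponents $0$ and $1+q$, and the Frobenius expansion reads
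\begin{equation}\label{frob}
\varphi(\zeta)=\varphi(0)\big(1+O(\zeta^2)\big)+c_*\zeta^{1+q}\big(1+O(\zeta)\big).
\end{equation}
Since $\rho_0$ is smooth and $\pi$-periodic, $\rho(z)-\rho(-z)=O(|z|^{-3-q})$. So $\operatorname{Im}\varphi'(\zeta)=\int z\cos(\zeta z)\rho(z)\,dz$ is Lipschitz on $\R$. As $q<1$, this shows that $c_*$ is real.

The variable $w=\sqrt{1-i\zeta}$ maps $\operatorname{Re}\zeta>0$ onto the open fourth quadrant, and \eqref{ode1} becomes
\[
\varphi_{ww}-\Big(\frac q{w-1}+A(w)\Big)\varphi_w+4k^2\varphi=0,\qquad A(w):=\frac q{w+1}+\frac{1+2\mu-2q}w.
\]
As $w\to\infty$ in the lower half-plane, this equation has a basis of solutions asymptotic to $w^{(1+2\mu-q)/2}e^{\pm2ikw}$ (see \cite[Chapter 7]{Olv}). The function $\varphi$ is bounded on $\zeta>0$, where $\arg w\to-\pi/4$. It is therefore a multiple of the exponentially decaying solution.

We now restrict $\varphi$ to the line $w=1-ir$, $r>0$, on which $\zeta=2r-ir^2$. Call the restriction $H(r)$, and put
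\[
\Theta(r):=r^{-q}\exp\Big(i\int_0^rA(1-ir')\,dr'\Big).
\]
Then $H''=(q/r-iA)H'+4k^2H$, that is, $(\Theta H')'=4k^2\Theta H$. At infinity, $H$ and $H'$ decay exponentially and $\Theta$ grows at most polynomially. Multiplying by $\bar H$ and using \eqref{frob}, we obtain
\begin{equation}\label{ident}
\int_0^\infty\Theta\big(|H'|^2+4k^2|H|^2\big)\,dr=-2^{1+q}(1+q)c_*\varphi(0)\in\R.
\end{equation}
On the other hand, \eqref{qrange} gives
\begin{gather*}
\operatorname{Re}A(1-ir)=\frac{2q}{4+r^2}+\frac{1+2\mu-2q}{1+r^2}=\frac{2(2+4\mu-3q)+(1+2\mu)r^2}{(4+r^2)(1+r^2)}>0,\\
\int_0^\infty\operatorname{Re}A(1-ir)\,dr=\frac\pi2(1+2\mu-q)<\pi.
\end{gather*}
Thus $0<\arg\Theta(r)<\pi$ for all $r>0$, and the left side of \eqref{ident} has positive imaginary part. This is a contradiction.
\end{proof}

By Lemma \ref{lemN}, $V_k$ satisfies \eqref{lyap} with $\gamma=|\Lambda(k)|/2$ at all frequencies close to $k$. Compactness and the high frequency estimate now give Proposition \ref{propM} (i).

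\subsubsection{Low frequencies}

Let $0<q<1$, and define
\[
V_0(y,v):=\E|y+b^*v|^q=|y|^qh(z),\qquad z=v/y.
\]
By \eqref{duf}, $V_0$ is continuous, comparable to $|(y,v)|^q$, and smooth where $v\ne0$. For $\lambda=0$, the process $V_0(y(t),v(t))=\E[\,|y(\infty)|^q\mid\mathcal F_t]$ is a martingale. Hence $\cL_0V_0=0$ for $v\ne0$, and there
\[
\cL_\lambda V_0=-\lambda y\partial_vV_0=-\lambda|y|^qh'(z),\qquad h'(z)=q\,\E\big[b^*|1+zb^*|^{q-1}\operatorname{sgn}(1+zb^*)\big].
\]
The negative part of the last integrand vanishes for $z>0$. For $z<0$, its expectation is at most
\[
C|z|^{\kappa-1}\int_1^\infty x^{-\kappa}(x-1)^{q-1}dx\lesssim|z|^{\kappa-1}.
\]
Since $\E b^*=\infty$ when $\kappa=1$, Fatou's lemma gives $\liminf_{z\to0}h'(z)>0$ for every $\kappa\ge1$. So there are $z_0,c_0,C_0>0$ such that
\[
\cL_\lambda V_0\le-c_0\lambda|y|^q\ \text{ for }0<|z|\le z_0,\qquad\cL_\lambda V_0\le C_0\lambda|v|^q\ \text{ for }|z|\ge z_0.
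\]
Let $\chi_1$ be smooth with values in $[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. For $0<\delta<1$, the function $V_1:=|v|^q\chi_1(z/\delta)$ satisfies
\[
\cL_\lambda V_1\le-q(1-q)V_1+C\delta^q|y|^q\one_{\{|z|\le2\delta\}}+C_\delta\lambda|(y,v)|^q.
\]
Take $C_1=(C_0+1)/(q(1-q))$, and then $\delta<z_0/2$ with $C_1C\delta^q<c_0/2$. For small $\lambda>0$, the function $V=V_0+C_1\lambda V_1$ satisfies \eqref{lyap} with $\gamma=c\lambda$ on $\{v\ne0\}$.

The singularity on $v=0$ is harmless. Along a nonzero solution, the zeros of the $C^1$ function $e^Bv$ are simple, hence locally finite in number. Moreover, $V$ is continuous and $|v\partial_vV|\lesssim|(y,v)|^q$. Applying It\^o's formula between consecutive zeros, we find that $e^{c\lambda t}V$ is still a supermartingale. This completes the proof of Proposition \ref{propM}.

\subsection{Estimates uniform in the frequency}

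We next move the supremum over frequencies inside the expectation.

\begin{lemma}\label{lemP}
Let $0<q\le1$, $k\ge0$, and $0\le\gamma\le1$. Assume that $\E\sup_te^{\gamma t}|M(t,0;k^2)|_k^q\le C_0$. There are $c,C>0$, depending only on $q$, $\mu$, and $C_0$, such that for every integer $N\ge1$,
\[
\E\sup_{|\lambda-k^2|\le\varrho}\ \sup_{t\le N}e^{\gamma t/2}|M(t,0;\lambda)|_k^q\le C,\qquad\varrho:=c\jb k(\gamma+1/N)^{1/q}.
\]
\end{lemma}

\begin{proof}
Let $|\lambda-k^2|\le2\varrho$. Write $M$ and $\tilde M$ for the matrices at $k^2$ and $\lambda$, and set $t_l=\min\{t,l+1\}$. Then
\[
\tilde M(t,0)=M(t,0)+\sum_{0\le l<t}\tilde M(t,t_l)\,(\tilde M-M)(t_l,l)\,M(l,0).
\]
The suprema in $t$ of the three factors are independent. By Cauchy's estimate, the middle one is at most $K_{l,k}|\lambda-k^2|/\jb k$. Hence the finite number $S:=\E\sup_{t\le N}e^{\gamma t/2}|\tilde M(t,0)|_k^q$ satisfies
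\[
S\le C_0+Cc^q(\gamma+1/N)\,S\sum_{0\le l<N}e^{-\gamma l/2}\le C_0+S/2
\]
if $c$ is small. Finally, $|M(t,0;\lambda)|_k^q$ is subharmonic in $\lambda$. Its supremum on the disc of radius $\varrho$ is therefore at most four times its mean on the disc of radius $2\varrho$.
\end{proof}

Let $0<\eta<1/4$ be a small number, to be chosen later. We fix $q$ and $q_1<1$ such that
\[
\frac1q=\frac32+\eta,\qquad4\Big(\frac1{q_1}-1\Big)<\eta q_1.
\]
Take $0<k_0\le1/2$ with $4k_0^2\le\lambda_0$, where $\lambda_0$ is given by Proposition \ref{propM} (ii) for the exponent $q_1$. Let $\chi$ be a smooth radial cutoff, equal to $1$ for $|\xi|\le k_0$ and to $0$ for $|\xi|\ge2k_0$. We write
\[
u^\flat:=\chi(D)u,\qquad u^\sharp:=u-u^\flat.
\]
For a small $c>0$ and integers $m,j\ge0$, we define
\begin{align*}
Z_{m,j}&:=\sup_{t\ge m}\ \sup_{\max\{j,k_0\}\le k\le j+1}e^{c(t-m)}|M(t,m;k^2)|_j,\\
R_m&:=\sup_{t\ge m}\jb{t-m}^{-\eta}\Big\{\big\|\big(\chi M(t,m;|\xi|^2)\big)^\vee\big\|_1+\sup_\xi e^{c(t-m)|\xi|^2}\big|\chi M(t,m;|\xi|^2)\big|\Big\}.
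\end{align*}
These variables are at least $1$ and are independent of $\mathcal F_m$.

\begin{lemma}\label{lemR}
We have $\E Z_{m,j}^q\lesssim1$ and $\E R_m^{q_1}\lesssim1$, uniformly in $m$ and $j$.
\end{lemma}

\begin{proof}
We may take $m=0$. The first bound follows from Proposition \ref{propM} (i) and Lemma \ref{lemP} with $N\to\infty$, because the range of $k^2$ is covered by a bounded number of discs of radius $c\jb j$.

For dyadic $N\ge1$ and a small $c_1>0$, let $Q_N$ be the supremum of
\[
N^{-l}e^{c_1\lambda N}|\partial_\lambda^lM(t,0;\lambda)|\quad\text{over }N/2\le t\le N,\ 0\le\lambda\le4k_0^2,\ 0\le l\le3.
\]
Cover $[0,4k_0^2]$ by intervals of length $cN^{-1/q_1}$ with equally spaced centers $\lambda_i$. Proposition \ref{propM} (ii), Lemma \ref{lemP}, and Cauchy's estimate give
\[
\E Q_N^{q_1}\lesssim N^{3(1-q_1)}\sum_ie^{-c\lambda_iN}\lesssim N^{4(1/q_1-1)}.
\]
For $N/2\le t\le N$, the function $\chi(\xi/\sqrt N)M(t,0;|\xi|^2/N)$ and its derivatives up to order $3$ are $O(Q_Ne^{-c_1|\xi|^2/2})$. Since $3>n/2$, the expression in braces in $R_0$ is $O(Q_N)$. For $t\le1$, it is $O(K_{0,0})$ by the same argument. Thus $R_0\lesssim K_{0,0}+\sum_NN^{-\eta}Q_N$, and the claim follows from the choice of $q_1$.
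\end{proof}

\subsection{Estimate of the linear solution}

Under the assumptions of Theorem \ref{thm1}, we can fix $s$ and $\alpha_0$ such that
\[
\max\Big\{1,\frac{n-1}2\Big\}<s<\bar p,\qquad0<\alpha_0<\min\Big\{1,s-\frac{n-1}2\Big\}.
\]
We set $\alpha:=\alpha_0(\bar p-1)\in(0,1)$ and require that
\begin{equation}\label{eta}
2\eta<\alpha(1-s/\bar p).
\end{equation}
We use the following quasi-norms:
\begin{align*}
\|u\|_{X_m}&:=\big\|\jb j^s\|P_ju\|_{L^\infty(I_m;L^2)}\big\|_{\ell^q_j},\qquad
\|F\|_{Y_m}:=\big\|\jb j^{s-1+\eta}\|P_jF\|_{L^2(I_m;L^2)}\big\|_{\ell^q_j},\\
\|u\|_\cS&:=\sup_{t\ge0}\jb t^{-\eta}\big(\|u^\flat\|_1+\jb t^{\frac n4}\|u^\flat\|_2\big)+\sum_m\jb m^{\frac n4-2\eta}\big(\|\Delta u^\flat\|_{L^\infty(I_m;L^2)}+\|u^\sharp\|_{X_m}\big),\\
\|F\|_\cN&:=\int_0^\infty\jb t^{2\eta}\big(\|F\|_1+\jb t^{\frac n4}\|F\|_2\big)dt+\big\|\jb m^{\frac n4+\eta}\|F^\sharp\|_{Y_m}\big\|_{\ell^q_m}.
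\end{align*}
The $j$-th shell has volume $O(\jb j^{n-1})$, so
\begin{equation}\label{emb}
\|u\|_{L^\infty(I_m;H^s\cap C^{\alpha_0})}\lesssim\|u\|_{X_m}.
\end{equation}

\begin{proposition}\label{propLin}
Assume that $F\one_{[0,m]}$ is $\mathcal F_m$-measurable for each $m$, and that $\|F\|_\cN\le\eps$ almost surely. Then the function $u$ given by \eqref{duh} satisfies $\E\|u\|_\cS^{1/2}\lesssim\eps^{1/2}$.
\end{proposition}

\begin{proof}
For $\tau\in I_l$ and $t\ge l+1$, we write $M(t,\tau)=M(t,l+1)M(l+1,\tau)$. For $\tau\le t\le l+1$, we use only Lemma \ref{lemK}.

We begin with $u^\flat$. By Cauchy's estimate, the derivatives of $M(l+1,\tau;|\xi|^2)$ on $|\xi|^2\le2$ are $O(K_{l,0})$. Hence, for $\tau\in I_l$ and $t\ge\tau$,
\[
\big\|\big(\chi M(t,\tau)\big)^\vee\big\|_1+\sup_\xi e^{c(t-\tau)|\xi|^2}|\chi M(t,\tau)|\lesssim c_l\jb t^\eta,\qquad c_l:=K\jb l^\eta R_{l+1}.
\]
Let $\nu_l:=\int_{I_l}(\|F\|_1+\jb\tau^{n/4}\|F\|_2)\,d\tau$, and let $w_l$ be the contribution of $F\one_{I_l}$ to $u^\flat$. For $t\ge l$ and $i=0,1$, we get $\|w_l(t)\|_1\lesssim c_l\nu_l\jb t^\eta$ and
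\begin{align*}
\|\Delta^iw_l(t)\|_2&\lesssim c_l\nu_l\jb t^\eta\jb{t-l}^{-i}\min\big\{\jb{t-l}^{-\frac n4},\jb l^{-\frac n4}\big\}\\
&\lesssim c_l\nu_l\jb t^{\eta-\frac n4}\jb{t-l}^{-i}.
\end{align*}
The data are treated in the same way. Since $\sum_{m\ge l}\jb m^{-\eta}\jb{m-l}^{-1}\lesssim1$, the part of $\|u\|_\cS$ involving $u^\flat$ is $O(K\Xi^\flat)$, where
\[
\Xi^\flat:=\eps R_0+\sum_l\jb l^\eta R_{l+1}\nu_l.
\]
Now $R_{l+1}$ is independent of $\nu_l$, and $1/q_1-1<\eta$. Lemma \ref{lemR} and H\"older's inequality give
\[
\E(\Xi^\flat)^{q_1}\lesssim\eps^{q_1}+\E\sum_l(\jb l^\eta\nu_l)^{q_1}\lesssim\eps^{q_1}+\E\Big(\sum_l\jb l^{2\eta}\nu_l\Big)^{q_1}\lesssim\eps^{q_1}.
\]

We turn to $u^\sharp$. Let $a_{l,j}:=\jb j^{s-1+\eta}\|P_jF^\sharp\|_{L^2(I_l;L^2)}$. The upper right entry of $M$ is at most $\jb j^{-1}|M|_j$, and the data are smooth. So, for $t\in I_m$,
\[
\jb j^s\|P_ju^\sharp(t)\|_2\lesssim\eps e^{-cm}\jb j^{-2}Z_{0,j}+K\sum_{l\le m}e^{-c(m-l)}\jb l^\eta Z_{l+1,j}a_{l,j}.
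\]
Taking $q$-th powers and summing, we obtain $\sum_m\jb m^{n/4}\|u^\sharp\|_{X_m}\lesssim K\Xi^\sharp$, where
\[
(\Xi^\sharp)^q:=\eps^q\sum_j\jb j^{-2q}Z_{0,j}^q+\sum_{l,j}\big(\jb l^{\frac n4+\eta}Z_{l+1,j}a_{l,j}\big)^q.
\]
Since $Z_{l+1,j}$ is independent of $a_{l,j}$ and $q>1/2$, Lemma \ref{lemR} gives $\E(\Xi^\sharp)^q\lesssim\eps^q$. The proposition follows from H\"older's inequality, because $q,q_1>1/2$ and $K$ has all moments.
\end{proof}

\subsection{Estimate of the nonlinear term}

The next two estimates are deterministic.

\begin{lemma}\label{lemY}
For real $u$,
\[
\|f(u)^\sharp\|_{Y_m}\lesssim\|u\|_{L^\infty(I_m;C^{\alpha_0})}^{p-1}\big(\|\nabla u^\flat\|_{L^\infty(I_m;L^2)}+\|u^\sharp\|_{X_m}\big).
\]
\end{lemma}

\begin{proof}
Denote the two factors on the right by $\omega$ and $E$. For dyadic $J\ge1$, let $[F]_J$ be the $\ell^q$ norm of $\|P_jF\|_{L^2(I_m;L^2)}$ over $J\le j+1<2J$. Over a set of $H$ indices, the $\ell^q$ norm is at most $H^{1+\eta}$ times the $\ell^2$ norm.

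Set $L=2J^{1-\alpha/\bar p}$ and $w=\chi(D/L)u$. Then $u-w=(1-\chi(D/L))u^\sharp$. On $I_m$ we have $\|w\|_{C^{\alpha_0}}\lesssim\|u\|_{C^{\alpha_0}}$ and
\begin{equation}\label{split}
\|w\|_{\dot H^{\bar p}}\lesssim L^{\bar p-s}E,\qquad\sum_l\|P_l(u-w)\|_{L^\infty(I_m;L^2)}^q\lesssim(L^{-s}E)^q.
\end{equation}
By Lemma \ref{lemC},
\begin{equation}\label{Y1}
[f(w)^\sharp]_J\lesssim J^{1+\eta-\bar p}L^{\bar p-s}\omega E.
\end{equation}

Next, $f(u)-f(w)=\Phi\cdot(u-w)$, where $\Phi=\int_0^1f'(w+\tau(u-w))\,d\tau$. Since
\begin{equation}\label{fprime}
|f'(a)-f'(b)|\lesssim(|a|+|b|)^{p-\bar p}|a-b|^{\bar p-1},
\end{equation}
we have $\|\Phi\|_{C^\alpha}\lesssim\omega$. For $H\ge2$, the function $\Phi$ is thus within $O(H^{-\alpha}\omega)$ in $L^\infty$ of a function with spectrum in $|\xi|\le H/4$. Hence, for $g=P_lg$,
\[
\sum_{j:\,|j-l|\ge H}\|P_j(\Phi g)\|_2^2\lesssim H^{-2\alpha}\omega^2\|g\|_2^2.
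\]
We group the indices $j$ according to the dyadic size $H$ of $1+|j-l|$. Each group has $O(\min\{H,J\})$ elements, and therefore
\[
[\Phi g]_J^q\lesssim\sum_H\big(\min\{H,J\}^{1+\eta}H^{-\alpha}\omega\|g\|_{L^\infty L^2}\big)^q\lesssim\big(J^{1+\eta-\alpha}\omega\|g\|_{L^\infty L^2}\big)^q.
\]
Taking $g=P_l(u-w)$ and summing by \eqref{split}, we get
\begin{equation}\label{Y2}
[f(u)-f(w)]_J\lesssim J^{1+\eta-\alpha}L^{-s}\omega E.
\end{equation}
Estimates \eqref{Y1} and \eqref{Y2} give $J^{s-1+\eta}[f(u)^\sharp]_J\lesssim J^{2\eta-\alpha(1-s/\bar p)}\omega E$. By \eqref{eta}, we can sum over $J$.
\end{proof}

\begin{proposition}\label{propNL}
Set $d=n(p-1)/4$ and $d_0=\min\{d,1/2\}$. Let $u$ be real and supported in $|x|\le t+r_0$, and let $1\le T\le\infty$. Then
\[
\|f(u)\one_{[0,T)}\|_\cN\lesssim\Pi(T)\|u\|_\cS^p,\qquad\Pi(T):=\sup_{1\le N\le T}N^{1-d-d_0+C_p\eta},
\]
where $C_p$ depends only on $p$.
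\end{proposition}

\begin{proof}
We may assume that $\|u\|_\cS=1$. Fix a dyadic $N\le2T$, and consider the intervals $I_m$ with $N\le m+1<2N$. We write $a\lessapprox b$ for $a\lesssim N^{C\eta}b$, with $C$ depending only on $p$. It suffices to show that these intervals contribute $\lessapprox N^{1-d-d_0}$. Set
\[
y_m:=N^{-1}+N^{\frac n4-2\eta}\big(\|\Delta u^\flat\|_{L^\infty(I_m;L^2)}+\|u^\sharp\|_{X_m}\big).
\]
Then $N^{-1}\le y_m\lesssim1$, and by H\"older's inequality,
\begin{equation}\label{ym}
\sum_my_m^a\lesssim N^{1-a}\quad\text{for }0\le a\le1.
\end{equation}
Since $u^\flat$ has bounded spectrum, $\|u^\flat\|_{C^1}\lesssim\|u^\flat\|_2^{1-a}\|\Delta u^\flat\|_2^a$ for $a=n/4-\eta$. Using \eqref{emb} and $n\le4$, we obtain on $I_m$
\begin{gather*}
\|u^\flat\|_1\lessapprox1,\qquad\|u\|_2\lessapprox N^{-\frac n4},\qquad\|\nabla u^\flat\|_2+\|u^\sharp\|_{X_m}\lessapprox N^{-\frac n4}y_m^{1/2},\\
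\big(\|u^\flat\|_{C^{\alpha_0}}+\|u^\sharp\|_{C^{\alpha_0}}\big)^{p-1}\lessapprox N^{-d}y_m^d\lesssim N^{-d}y_m^{d_0}.
\end{gather*}

First, $N^{n/4}\|f(u)\|_2\lessapprox N^{-d}y_m^{d_0}$. By \eqref{ym}, the sum over $m$ is $\lessapprox N^{1-d-d_0}$.

Secondly, H\"older's inequality on the support of $u$ gives
\[
\|f(u)\|_1\lesssim\|u^\flat\|_\infty^{p-1}\|u^\flat\|_1+N^{n(1-\frac p2)_+}\|u^\sharp\|_{X_m}^p\lessapprox N^{-d}y_m^{d_0}+N^{n(1-\frac p2)_+-\frac{np}4}y_m^p.
\]
The last exponent of $N$ is $n/4-3d$ if $p\le2$, and $-n/4-d$ if $p\ge2$. In both cases it is at most $1-d-d_0$, so the sum over $m$ obeys the same bound.

Finally, Lemma \ref{lemY} gives $N^{n/4}\|f(u)^\sharp\|_{Y_m}\lessapprox N^{-d}y_m^{d_0+1/2}$. By \eqref{ym}, the $\ell^q_m$ norm of the right side is $O(N^{-d+1/q-d_0-1/2})=O(N^{1-d-d_0+\eta})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
In case (i), take $T=\infty$. Then $1-d-d_0=1/2-d<0$, so $\Pi(T)=1$ for small $\eta$. In case (ii), $d=d_0$, so $\Pi(T)\le T^{1-n(p-1)/2+\delta}$ for small $\eta$. We fix such an $\eta\le\delta/2$ which also satisfies \eqref{eta}.

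H\"older's inequality gives $\|F\|_{Y_m}\lesssim\|F\|_{L^2(I_m;H^r)}$ for $r>s+2\eta$, and $s+2\eta<\bar p$. By Lemma \ref{lemL}, the function $t\mapsto\|f(u)\one_{[0,t)}\|_\cN$ is therefore finite and continuous on $[0,T(\eps))$. It vanishes at $t=0$. Define
\[
T_*:=\sup\big\{t<\min\{T,T(\eps)\}:\|f(u)\one_{[0,t)}\|_\cN\le\eps\big\},\qquad F:=f(u)\one_{[0,T_*)}.
\]
Then $F$ satisfies the assumptions of Proposition \ref{propLin}. Let $\tilde u$ be the corresponding function \eqref{duh}. It is supported in $|x|\le t+r_0$ and equals $u$ on $[0,T_*)$.

Set $A=c(\eps^{p-1}\Pi(T))^{-1/p}$. By Markov's inequality, $\|\tilde u\|_\cS\le A\eps$ outside an event of probability $O(A^{-1/2})$. When this bound holds and $c$ is small, Proposition \ref{propNL} gives
\[
\|F\|_\cN\le C\Pi(T)A^p\eps^p\le\eps/2.
\]
Suppose that $T_*<T$. Then $u$ is bounded on $[0,T_*)$, so $T(\eps)>T_*$ by Lemma \ref{lemL}. The last inequality and continuity now contradict the definition of $T_*$. Hence $T(\eps)\ge T_*=T$. The decay estimate in (i) follows from $\|u\|_\cS\le A\eps=c\eps^{1/p}$.
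\end{proof}

\subsection{Using a test function}

The multiplier of \cite{LNZ12} becomes the stationary process
\[
g(t):=\int_t^\infty e^{B(t)-B(\tau)}d\tau,\qquad g(0)=b^*.
\]
For an integer $i\ge1$, we write $N=2^i$ and $\ell=8\log N$, and we set
\[
G_i:=N\,\E\min\{b^*,N\},\qquad\tilde g_i(t):=\int_t^{t+\ell}e^{B(t)-B(\tau)}d\tau,\qquad\bar g_i:=\min\{\tilde g_i,\sqrt N\}.
\]
By \eqref{duf}, $G_i\approx N\log N$ if $\mu=0$, and $G_i\approx N$ if $\mu>0$. Also $G_{i+1}\ge2G_i$. We call $i$ \emph{good} if
\begin{equation}\label{good}
\int_0^Ng\,dt\le C_1G_i,\qquad\int_{N/2}^N\bar g_i\,dt\ge\frac{G_i}{C_1},\qquad\sup_{\substack{0\le t\le N\\ t\le\tau\le t+1}}|B(t)-B(\tau)|\le\log N.
\end{equation}

\begin{lemma}\label{lemG}
If the constant $C_1$ is large, then almost surely the good integers have density one.
\end{lemma}

The proof is in Appendix \ref{app}.

\begin{proof}[Proof of Theorem \ref{thm2}]
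Fix a path for which $\fm>0$ and the conclusions of Lemmas \ref{lemL} and \ref{lemG} hold. Let $i$ be good with $N<T(\eps)$. We also assume that $i\ge i_0$, where $i_0$ is large and depends on the path but not on $\eps$.

Let $\zeta_i=1$ on $[0,N/2]$, $\zeta_i=0$ on $[N,\infty)$, and $\zeta_i(t)=\int_t^N\bar g_i\big/\int_{N/2}^N\bar g_i$ in between. Let $\phi$ be a smooth cutoff with values in $[0,1]$, equal to $1$ for $|x|\le1$ and to $0$ for $|x|\ge\sqrt2$. With $r=14p'$, we set
\[
\psi_i:=\zeta_i^r,\qquad\phi_i(x):=\phi(x/\sqrt{G_i})^r,\qquad g_i(t):=\int_t^\infty e^{B(t)-B(\tau)}\psi_i(\tau)\,d\tau.
\]
Since $(e^{-B}g_i)'=-e^{-B}\psi_i$, the equation gives
\[
\frac d{dt}\int(g_iu_t+\psi_iu)\phi_i\,dx=\int|u|^pg_i\phi_i\,dx+\int u\,(g_i\Delta\phi_i+\psi_i'\phi_i)\,dx.
\]
We have $g_i(0)\to b^*$ as $i\to\infty$. Integrating over $[0,N]$, we thus obtain
\begin{equation}\label{test}
U_i:=\frac{\eps\fm}2+\iint|u|^pg_i\phi_i\,dxdt\le\iint_{\Omega_i}|u|\big(g_i|\Delta\phi_i|+|\psi_i'|\phi_i\big)\,dxdt,
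\end{equation}
where $\Omega_i=\{t\ge N/2\}\cup\{|x|\ge\sqrt{G_i}\}$.

We claim that
\begin{equation}\label{cost}
\int_0^N|\psi_i'|^{p'}g_i^{1-p'}dt\lesssim G_i^{1-p'}.
\end{equation}
By \eqref{good}, $|\zeta_i'|\lesssim\bar g_i/G_i\lesssim N^{-1/2}$. If $\zeta_i(t)\ge N^{-1/4}$, then $\zeta_i\ge\zeta_i(t)/2$ on $[t,t+\ell]$, so $g_i(t)\gtrsim\zeta_i(t)^r\bar g_i(t)$. The integrand is then $O(\bar g_iG_i^{-p'})$, and we use $\int_0^N\bar g_i\le C_1G_i$. If $0<\zeta_i(t)<N^{-1/4}$, then $\zeta_i\ge\zeta_i(t)/2$ on $[t,t+\zeta_i(t)/2]$, so $g_i(t)\gtrsim N^{-1}\zeta_i(t)^{r+1}$. The integrand is then $O(N^{p'-1}\zeta_i^{r+1-2p'})=O(N^{-1-2p'})$. As $G_i\le N^2$, this proves \eqref{cost}.

We also have $|\Delta\phi_i|^{p'}\phi_i^{1-p'}\lesssim G_i^{-p'}$ and $\int g_i\le C_1G_i$. H\"older's inequality in \eqref{test} therefore yields
\begin{equation}\label{key}
U_i^p\lesssim G_i^{\frac n2(p-1)-1}\iint_{\Omega_i}|u|^pg_i\phi_i\,dxdt.
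\end{equation}

\noindent{\bf Case 1.} Let $p<p_F$. The last integral is at most $U_i$, and $G_i\gtrsim N$. Hence
\[
N^{1-\frac n2(p-1)}\lesssim(\eps\fm)^{-(p-1)}
\]
for every good $i\ge i_0$ with $2^i<T(\eps)$. Since the good integers have density one, $T(\eps)$ is finite and satisfies the stated bound.

\noindent{\bf Case 2.} Let $p=p_F$, and let $h<i$ be consecutive good integers with $h\ge i_0$. The function $g_h\phi_h$ is at most $g_i\phi_i$ and vanishes on $\Omega_i$. So \eqref{key} gives $U_i^p\le C(U_i-U_h)$, and
\[
U_h^{1-p}-U_i^{1-p}\ge(p-1)U_i^{-p}(U_i-U_h)\ge(p-1)/C.
\]
We sum these inequalities and use $U_h\ge\eps\fm/2$. The number of good $i\ge i_0$ with $2^i<T(\eps)$ is then at most $1+C(\eps\fm)^{-(p-1)}$. Lemma \ref{lemG} completes the proof.
\end{proof}

\appendix

\section{Lemmas}\label{app}

\begin{proof}[Proof of Lemma \ref{lemK}]
Let $|\lambda-k^2|\le8\jb k$. In the variables $(\jb ky,v)$, the drift matrix of \eqref{sde} is a real skew-symmetric matrix plus a uniformly bounded one. Hence $E=|(y,v)|_k^2$ satisfies $dE=O(E)\,dt+O(E)\,dW$. By the Burkholder--Davis--Gundy and Gronwall inequalities, all moments of $\sup_{t\le1}|M(t,0;\lambda)|_k$ are bounded uniformly in $k$ and $\lambda$. Since $\det M(\tau,0)=e^{-B(\tau)}$, we have $|M(t,\tau)|_k\le e^{B(\tau)}|M(t,0)|_k|M(\tau,0)|_k$. Subharmonicity in $\lambda$ then gives the bound for $K_{m,k}$. For $K$, we bound $K^r$ by the sum over $m$ and $j$, with $r\eta>1$.
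\end{proof}

\begin{proof}[Proof of Lemma \ref{lemC}]
Let $\mathcal M$ be the Hardy--Littlewood maximal operator. The Littlewood--Paley piece of $\nabla w$ at frequency $L$ is bounded pointwise by $C\min\{L\|w\|_\infty,L^{1-\bar p}\mathcal M(|D|^{\bar p}w)\}$. Summing over $L$ gives the Gagliardo--Nirenberg inequality $\|\nabla w\|_{2\bar p}^{\bar p}\lesssim\|w\|_\infty^{\bar p-1}\|w\|_{\dot H^{\bar p}}$. Let $\delta_hw=w(\cdot+h)-w$. By \eqref{fprime},
\begin{align*}
\|\delta_h\nabla f(w)\|_2&\lesssim\|w\|_\infty^{p-1}\|\delta_h\nabla w\|_2+\|w\|_\infty^{p-\bar p}\|\delta_hw\|_{2\bar p}^{\bar p-1}\|\nabla w\|_{2\bar p}\\
&\lesssim|h|^{\bar p-1}\|w\|_\infty^{p-1}\|w\|_{\dot H^{\bar p}}.
\end{align*}
We average the square of this inequality over $|h|\le1/J$ and use Plancherel's theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemL}]
By Lemma \ref{lemK}, almost surely, for all $T,\delta>0$,
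\begin{equation}\label{loss}
\sup_{0\le\tau\le t\le T}\ \sup_{k\ge0}\ \jb k^{-\delta}|M(t,\tau;k^2)|_k<\infty.
\end{equation}
Let $k$ be complex. On an interval where $|B-B_0|\le\delta$ for a constant $B_0$, the length of the vector $(e^{B_0/2}ky,\,e^{B-B_0/2}v)$ grows at exponential rate at most $e^\delta|k|$. Subdividing $[\tau,t]$, we see that $M(t,\tau;k^2)$ is an even entire function of $k$ of exponential type at most $t-\tau$. Together with \eqref{loss}, the Paley--Wiener--Schwartz theorem gives the support of the kernel.

Fix $2<s_1<\bar p+1$. Since $n\le4$, we have $H^{s_1}\subset L^\infty\cap H^{\bar p}$. For $s_1-1<r<\bar p$, Lemma \ref{lemC} gives
\[
\|f(u)\|_{H^r}\lesssim\|u\|_\infty^{p-1}\|u\|_{H^{s_1}}.
\]
By \eqref{loss}, the integral in \eqref{duh} maps $L^1_tH^r$ to $C_tH^{s_1}$, and $L^1_tL^2$ to $C_tL^2$. So \eqref{duh} with $F=f(u)$ defines, for a short time, a contraction on a ball of $L^\infty_tH^{s_1}$ with the metric of $C_tL^2$. The iterates are adapted and supported in $|x|\le t+r_0$. Gronwall's inequality in $L^2$ gives uniqueness among bounded solutions. Gronwall's inequality in $H^{s_1}$ shows that a solution which is bounded on $[0,T)$ stays bounded in $H^{s_1}$. The same contraction then extends it beyond $T$.
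\end{proof}

\begin{proof}[Proof of Lemma \ref{lemG}]
It suffices to show that $\PP(i\text{ is not good})\lesssim i^{-1/2}$. Then $\sum_ii^{-1}\one_{\{i\text{ is not good}\}}$ is almost surely finite, and Kronecker's lemma applies. The last condition in \eqref{good} fails with probability $O(Ne^{-c(\log N)^2})$.

Let $H=\sqrt N$ or $H=N\sqrt i$. In both cases $\E\min\{b^*,H\}\approx G_i/N$. We have $g(t)-\tilde g_i(t)=e^{B(t)-B(t+\ell)}g(t+\ell)$, where the two factors are independent. Since $\E e^{-B(\ell)/2}\le e^{-\ell/4}$,
\[
\E\big|\min\{g(t),H\}-\min\{\tilde g_i(t),H\}\big|\le H^{1/2}\,\E\big(g(t)-\tilde g_i(t)\big)^{1/2}\lesssim N^{-1}.
\]
The values of $\tilde g_i$ at times more than $\ell$ apart are independent. So the integral of $\min\{\tilde g_i,H\}$ over $[0,N]$ or $[N/2,N]$ has mean $\approx G_i$ for large $i$, and its variance is at most
\[
2N\ell\,\E\min\{b^*,H\}^2\lesssim i^{-1/2}G_i^2.
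\]
Here we used that $\E\min\{b^*,H\}^2$ is $O(H)$ if $\mu=0$, and $O(H^{1-c})$ if $\mu>0$. We apply the Chebyshev and Markov inequalities. Outside an event of probability $O(i^{-1/2})$, they give the second condition in \eqref{good} and the bound $\int_0^N\min\{g,N\sqrt i\}\,dt\le C_1G_i$.

It remains to remove the truncation. We have $\sup_{I_m}g\le e^{\operatorname{osc}_{I_m}B}(1+g(m+1))$, with independent factors. By \eqref{duf}, $\PP(\sup_{I_m}g>x)\lesssim1/x$. Hence $\PP(\sup_{[0,N]}g>N\sqrt i)\lesssim i^{-1/2}$.
\end{proof}

\end{document}
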